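\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremann}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Kbinf}{\mathbf{K}^b_\infty}
\newcommand{\Acinf}{\mathbf{Ac}^b_\infty}
\newcommand{\Dbinf}{\mathbf{D}^b_\infty}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
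\newcommand{\inflation}{\rightarrowtail}
\newcommand{\deflation}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The ad\`ele sequence and locally compact modules]{The ad\`ele sequence and the $K$-theory\\ of locally compact modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Henrard and van Roosmalen showed that the $K$-theory of locally compact modules over a semisimple $\bQ$-algebra $A$ is the cofiber of the map from the $K$-theory of $A$ to that of adelic blocks. We give a short proof. Tensoring with the ad\`ele sequence $\bQ\to\bA_\bQ\to\bA_\bQ/\bQ$ identifies the perfect complexes over $A$ with the bounded acyclic complexes of locally compact $A$-modules, up to homotopy. The fiber sequence then comes from the Verdier quotient which defines the derived category, and no localization theory for exact categories is needed. We also prove the three descriptions of adelic blocks which form part of their theorem.
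\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field. In his $K$-theoretic construction of Artin maps, Clausen \cite{Clausen} proposed to view the id\`ele class group of $F$ as $K_1$ of the category $\LCA_F$ of locally compact $F$-vector spaces. Arndt and Braunling \cite{AB} confirmed this by placing the spectrum $K(\LCA_F)$ in a fiber sequence. Braunling, Henrard and van Roosmalen \cite{BHR} extended that sequence to semisimple $\bQ$-algebras, and derived from it their results on Fr\"ohlich's non-commutative id\`eles and on Hilbert reciprocity. This note gives a short proof of their main theorem.

Let $\bK\colon\operatorname{Cat}^{\operatorname{ex}}_\infty\to\mathsf{A}$ be a \emph{weakly localizing invariant}: a functor from small stable $\infty$-categories to a stable $\infty$-category which sends exact sequences in the sense of \cite{BGT} to fiber sequences. Non-connective $K$-theory is an example, as is any localizing invariant. We do not assume that $\bK$ commutes with filtered colimits or infinite products.

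\begin{theoremann}[Braunling--Henrard--van Roosmalen]\label{thm:main}
Let $A$ be a finite-dimensional semisimple $\bQ$-algebra with ring of ad\`eles $\bA$. There is a fiber sequence, natural in $\bK$,
\[
\bK(A)\longrightarrow\bK(\LCA_{A,ab})\longrightarrow\bK(\LCA_A),
\]
whose maps are induced by $-\otimes_A\bA$ and by the inclusion. The category $\LCA_{A,ab}$ of adelic blocks has the following descriptions.
\begin{enumerate}
\item Its objects are the modules of type $\bA$ in the sense of Hoffmann--Spitzweck \cite[Definition 2.1]{HS}.
\item Its objects are the modules which are both injective and projective in $\LCA_A$.
\item It is exactly equivalent to the restricted product $\prod'_p\proj(A_p)$ over the primes and $p=\bR$, that is, to the category $\J_A^{(\infty)}$ of Definition \ref{def:J}.
\end{enumerate}
\end{theoremann}

We prove (1) in Lemma \ref{lem:typeA}, (2) in Theorem \ref{thm:injproj}, (3) in Proposition \ref{prop:J}, and the fiber sequence in Theorem \ref{thm:fiber}.

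The earlier proofs construct quotients of the exact category $\LCA_A$. For number fields, \cite{AB} uses Schlichting's theory of $s$-filtering subcategories. The simpler proof in \cite{BHR}, modelled on \cite{BHRorders}, first divides by the compact modules. This produces a one-sided exact category, in whose exact hull the adelic blocks are shown to be percolating. A second quotient is then formed and identified with $\Mod(A)/\smod(A)$. Matsukawa's recent variant for second countable modules \cite[\S6.1]{Matsukawa} rests on the same localizations.

The only quotient of categories we form is the one in the definition of the derived category,
\begin{equation}\label{eq:verdier}
\Acinf(\LCA_A)\longrightarrow\Kbinf(\LCA_A)\longrightarrow\Dbinf(\LCA_A).
\end{equation}
The middle term consists of bounded complexes up to homotopy. Every module has a functorial filtration with a compact, an adelic and a discrete piece, and this filtration splits. By the Eilenberg swindle, only the adelic piece contributes to $\bK$ of the middle term. The left term consists of the acyclic complexes, and our main observation is that it can be computed outright.

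\begin{theoremann}\label{thm:acyclic-intro}
The functor $P\mapsto P\otimes_\bQ[\bQ\to\bA_\bQ\to\bA_\bQ/\bQ]$ is an equivalence
\[
\Dbinf(\smod(A))\overset{\sim}{\longrightarrow}\Acinf(\LCA_A).
\]
\end{theoremann}

This is Theorem \ref{thm:acyclic}. The fiber sequence of Theorem \ref{thm:main} is thus $\bK$ applied to \eqref{eq:verdier}. Both computations rest on one fact: a module without proper open subspaces is injective (Proposition \ref{prop:injective}). We prove it directly, and it also yields description (2). No result of \cite{AB,BHR,BHRorders} is used.

Several of the ideas have earlier sources. The comparison of an exact category with its split exact structure goes back to Auslander and Sherman \cite{Sherman}. See also \cite[Proposition 2]{Schlichting} and, for the form \eqref{eq:verdier}, \cite[Proposition 3.3]{Neeman}. Navkal \cite{Navkal} studies the fiber by means of almost split sequences, whose role is played here by the ad\`ele sequence. The use of two swindles, one for discrete and one for compact modules, is taken from \cite{Clausen}, where it is credited to Lurie. The filtration is due to Hoffmann and Spitzweck \cite[Proposition 2.2]{HS}. They also observed the finiteness statement in Step 2 of the proof of Theorem \ref{thm:acyclic} (see the last remark of \cite[\S2]{HS}), and the ad\`ele complex appears in their construction of a derived $\Hom$. We have not found Theorem \ref{thm:acyclic-intro}, or this route to Theorem \ref{thm:main}, in the literature.

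\section{Structure theory}

\textit{Conventions.} We fix a finite-dimensional semisimple $\bQ$-algebra $A$ and work with right modules. We write $\Mod$, $\smod$ and $\proj$ for the categories of all, of finitely generated, and of finitely generated projective modules. An object of $\LCA_A$ is a locally compact Hausdorff abelian group on which $A$ acts by continuous endomorphisms, and morphisms are continuous and $A$-linear. This is an exact category whose inflations are the closed embeddings and whose deflations are the open surjections. Pontryagin duality $(-)^\vee$ is an exact anti-equivalence between $\LCA_A$ and $\LCA_{A^{op}}$. For both facts see \cite[\S1]{HS}; the $A$-action is carried along by functoriality. A \emph{subspace} is a $\bQ$-linear subspace. Additive maps between modules are $\bQ$-linear, and $\bQ^\times$ acts by homeomorphisms.

To deal with size, one may enlarge the universe, or bound the weight of all groups by a fixed infinite cardinal. The proofs are the same either way. In particular, they apply to second countable modules.

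\medskip

The structure theorem \cite[Theorem 24.30]{HR} states that a locally compact abelian group is a direct sum $V\oplus G$, where $V\cong\bR^d$ and $G$ has a compact open subgroup $C$. Apply it to $M\in\LCA_A$. Then $V$ and $G$ are subspaces, and the groups $\frac1nC$ form a directed family of compact open subgroups of $G$. Their union $H$ is an open subspace of $G$, so any linear complement $D$ of $H$ in $G$ is discrete. We obtain a decomposition in $\LCA_\bQ$,
\begin{equation}\label{eq:VHD}
M=V\oplus H\oplus D,\qquad H=\bigcup_{n\geq1}\tfrac1nC.
\end{equation}
As $V$ and $D$ have no non-zero compact subgroups, $H$ is the union of all compact subgroups of $M$. Each compact subset of $H$ lies in some $\frac1nC$.

\begin{lemma}\label{lem:filtration}
Every $M\in\LCA_A$ has a smallest open subspace $M_{qab}$ and a largest compact subspace $M_{com}$. For any decomposition \eqref{eq:VHD},
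\[
M_{qab}=V\oplus H\qquad\text{and}\qquad M_{com}=\bigcap_{n\geq1}nC.
\]
These subspaces are preserved by all continuous homomorphisms. In particular, they are $A$-submodules.
\end{lemma}

\begin{proof}
The subspace $V\oplus H$ is open. A continuous homomorphism to a discrete $\bQ$-vector space kills the connected group $V$ and the compact group $C$, and hence $H$. So every open subspace contains $V\oplus H$.

The compact group $\bigcap_n nC$ is a subspace, since $x\in mnC$ implies $\frac1mx\in nC$. Any compact subspace $L$ lies in some $\frac1mC$, so that $L=mnL\subseteq nC$ for all $n$.

The last claims hold because preimages of open subspaces are open and images of compact subspaces are compact.
\end{proof}

\begin{definition}
A module $M$ is \emph{quasi-adelic} if $M_{qab}=M$. It is an \emph{adelic block} if moreover $M_{com}=0$. We write $\LCA_{A,com}$, $\LCA_{A,ab}$ and $\LCA_{A,dis}=\Mod(A)$ for the full subcategories of compact modules, adelic blocks and discrete modules, and we put
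\[
M_{ab}\coloneqq M_{qab}/M_{com},\qquad M_{dis}\coloneqq M/M_{qab}.
\]
\end{definition}

The modules $M_{qab}$ and $M_{com}$ are quasi-adelic, and $M_{dis}$ is discrete. The module $M_{ab}$ is an adelic block, since an open (resp.\ compact) subspace of $M_{ab}$ pulls back to an open (resp.\ compact) subspace of $M$. All four constructions are additive functors, and every morphism from $M$ to a discrete module factors uniquely through $M_{dis}$.

\begin{example}\label{ex:adeles}
The rational ad\`eles $\bA_\bQ=\bR\oplus\bigcup_n\frac1n\widehat{\bZ}$ form an adelic block and contain $\bQ$ as a discrete cocompact subgroup. Put $\bA=A\otimes_\bQ\bA_\bQ$. Each $P\in\smod(A)$ has an \emph{ad\`ele sequence}
\begin{equation}\label{eq:adele}
P\inflation P\otimes_\bQ\bA_\bQ\deflation P\otimes_\bQ(\bA_\bQ/\bQ),
\end{equation}
topologized as the sum of $\dim_\bQ P$ copies of the sequence for $\bQ$. It is a conflation in $\LCA_A$. Its terms are discrete, adelic and compact respectively, and the middle one is $P\otimes_A\bA$.
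\end{example}

\begin{proposition}\label{prop:injective}
Quasi-adelic modules are injective in $\LCA_A$.
\end{proposition}

\begin{proof}
An object $X$ of an exact category is injective as soon as every inflation $X\inflation M$ has a retraction. We regard $X$ as a closed submodule of $M$ and decompose $M$ as in \eqref{eq:VHD}.

\textit{(Step 1)} Suppose $A=\bQ$. A quasi-adelic module is the direct sum of some $\bR^k$ and a module which is a union of compact subgroups. It suffices to treat these two cases separately.

Let $X\cong\bR^k$. Being connected, $X$ lies in $V\oplus H$. Each $X\cap\frac1nC$ is a compact subgroup of $X$, hence zero, so the projection $X\to V$ is injective. It is continuous and additive, hence $\bR$-linear, and so it has a linear left inverse. The composite $M\to V\to X$ is a retraction.

Let $X$ be a union of compact subgroups. Then $X\subseteq H$. Put $C'=C\cap X$. The compact group $C/C'$ injects into the vector space $M/X$, so it is torsion-free and its dual is divisible. Therefore the sequence of discrete groups
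\[
0\longrightarrow(C/C')^\vee\longrightarrow C^\vee\longrightarrow (C')^\vee\longrightarrow0
\]
splits. Dualizing gives a continuous retraction $C\to C'$. It extends to a linear map $H=\bQ C\to X$, which is continuous because $C$ is open in $H$, and which is the identity on $X=\bQ C'$. The composite $M\to H\to X$ is a retraction.

\textit{(Step 2)} For general $A$, Step 1 provides a continuous $\bQ$-linear retraction $r\colon M\to X$, which we average as in Maschke's theorem. A semisimple $\bQ$-algebra is separable \cite[\S7]{Reiner}: there is an element $\sum_ia_i\otimes b_i\in A\otimes_\bQ A$ such that
\[
\sum_i aa_i\otimes b_i=\sum_ia_i\otimes b_ia\quad\text{for all }a\in A,\qquad\text{and}\qquad\sum_ia_ib_i=1.
\]
The continuous map $x\mapsto\sum_ir(xa_i)b_i$ is $A$-linear by the first identity, and restricts to the identity of $X$ by the second.
\end{proof}

Consequently, both of the functorial conflations
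\begin{equation}\label{eq:split}
M_{qab}\inflation M\deflation M_{dis},\qquad M_{com}\inflation M_{qab}\deflation M_{ab}
\end{equation}
split, though not naturally in $M$. So does every conflation which begins with an adelic block. Thus $\LCA_{A,ab}$ is closed under extensions, and its induced exact structure is the split one.

\section{Adelic blocks}

This section establishes the three descriptions in Theorem \ref{thm:main}. It is not needed for the fiber sequence.

\subsection{Modules of type \texorpdfstring{$\bA$}{A}}

A locally compact abelian group is \emph{topological torsion} if $k!\,x\to0$ as $k\to\infty$ for each of its elements $x$. It is \emph{of type $\bA$} if it is the direct sum of some $\bR^d$ and a topological torsion group. Condition (c) below is the definition of an adelic block used in \cite{BHR}.

\begin{lemma}\label{lem:typeA}
Let $\fA\subset A$ be a $\bZ$-order. For $M\in\LCA_A$, the following are equivalent.
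\begin{enumerate}
\item[(a)] $M$ is an adelic block.
\item[(b)] $M$ is of type $\bA$.
\item[(c)] $M=V\oplus H$ in $\LCA_A$, where $V\cong\bR^d$ as a group and $H=\bigcup_n\frac1nC$ for a compact open $\fA$-submodule $C\subseteq H$ with $\bigcap_nnC=0$.
\end{enumerate}
In (c), the group $C$ is profinite and $V$ is the identity component of $M$.
\end{lemma}

\begin{proof}
Assume (a), so that $D=0$ and $\bigcap_nnC=0$ in any decomposition \eqref{eq:VHD}. By compactness, the open subgroups $nC$ form a basis of neighbourhoods of $0$ in $H$. Hence $C$ is profinite, and $H$ is totally disconnected and topological torsion. This gives (b). Moreover, $V$ is the identity component and $H$ is the union of all compact subgroups, so both are $A$-submodules. Replacing $C$ by $\sum_iCe_i$, where $(e_i)$ is a $\bZ$-basis of $\fA$, gives (c). Conversely, (c) implies (a) by Lemma \ref{lem:filtration}.

Assume (b). Both summands of $M$ map to zero in the discrete torsion-free group $M_{dis}$, so $M_{qab}=M$. The group $M_{com}$ lies in the topological torsion summand. Suppose it has a non-trivial character $\chi$. As $M_{com}$ is divisible, the characters $x\mapsto\chi(k!\,x)$ are non-trivial and so have Haar integral zero. But they converge pointwise to $1$, contradicting dominated convergence. Hence $M_{com}=0$.
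\end{proof}

\subsection{Injectives and projectives}

\begin{theorem}\label{thm:injproj}
An object $M\in\LCA_A$ is injective if and only if $M_{qab}=M$, and projective if and only if $M_{com}=0$. In particular, it is both if and only if it is an adelic block.
\end{theorem}

\begin{proof}
If $M_{qab}=M$, then $M$ is injective by Proposition \ref{prop:injective}. For the converse we argue as in \cite[\S4]{BHR}. If $M$ is injective, so is its summand $M_{dis}$. The inclusion of any finitely generated submodule $P\subseteq M_{dis}$ then extends along $P\inflation P\otimes_A\bA$. The extension goes from an adelic block to a discrete module, so it vanishes. Hence $P=0$, and $M_{dis}=0$.

Next, $M$ is projective if and only if $M^\vee$ is injective in $\LCA_{A^{op}}$, that is, if and only if $M^\vee$ has no proper open subspace. Taking annihilators matches the open subspaces of $M^\vee$ with the compact subspaces of $M$, so this means $M_{com}=0$.
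\end{proof}

\subsection{The restricted product}

Choose a maximal order $\fA\subset A$. Put $A_\bR=A\otimes_\bQ\bR$, and for a prime $p$ put $A_p=A\otimes_\bQ\bQ_p$ and $\fA_p=\fA\otimes_\bZ\bZ_p$. The order $\fA_p$ is again maximal, so every finitely generated $\fA_p$-module without $\bZ_p$-torsion is projective \cite[(11.6) and \S21]{Reiner}.

\begin{definition}[{\cite[\S4]{BHR}}]\label{def:J}
For a finite set $S$ of primes, let
\[
\J_A^{(S)}\coloneqq\proj(A_\bR)\times\prod_{p\in S}\proj(A_p)\times\prod_{p\notin S}\proj(\fA_p),
\]
with the termwise exact structure. Let $\J_A^{(\infty)}$ be the $2$-colimit of these categories as $S$ grows, with transition functors given by $-\otimes_{\fA_p}A_p$ at the primes added to $S$.
\end{definition}

For an object $Y=(Y_\bR,(Y_p)_p)$ of $\J_A^{(S)}$, define
\[
\Psi(Y)\coloneqq Y_\bR\oplus\prod\nolimits'_p(\bQ\otimes Y_p:Y_p),
\]
the restricted product of the finite-dimensional $\bQ_p$-vector spaces $\bQ\otimes Y_p$ with respect to their open subgroups $Y_p$, which are compact for $p\notin S$. An element of $A$ lies in $\fA_p$ for almost all $p$, so it acts continuously. Replacing finitely many $Y_p$ by $\bQ\otimes Y_p$ does not change the restricted product. We thus obtain a faithful additive functor $\Psi\colon\J_A^{(\infty)}\to\LCA_A$.

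\begin{proposition}\label{prop:J}
The functor $\Psi$ is an equivalence of exact categories $\J_A^{(\infty)}\overset{\sim}{\longrightarrow}\LCA_{A,ab}$.
\end{proposition}

\begin{proof}
(This condenses the arguments of \cite{AB} and \cite[\S4]{BHR}.) Every finitely generated $A_p$-module is spanned by an $\fA_p$-lattice. So, up to isomorphism, every object $Y$ comes from $\J_A^{(\varnothing)}$. For such $Y$ we have
\[
\Psi(Y)=Y_\bR\oplus H,\qquad H=\bigcup_n\tfrac1nC,\qquad C=\prod_pY_p,
\]
and $\bigcap_nnC=0$. Hence $\Psi(Y)$ is an adelic block.

\textit{(Full)} Let $Y'$ be a second such object, with corresponding groups $H'$ and $C'$. A morphism $f\colon\Psi(Y)\to\Psi(Y')$ preserves the identity component and the union of the compact subgroups. It is therefore the sum of a map $Y_\bR\to Y'_\bR$, which is $A_\bR$-linear by continuity, and a map $H\to H'$. By compactness, $mf(C)\subseteq C'$ for some $m\geq1$. A continuous homomorphism of abelian profinite groups is a product of $\bZ_p$-linear maps between their pro-$p$ parts. Thus $mf|_C=\prod_pg_p$ for $\fA_p$-linear maps $g_p\colon Y_p\to Y'_p$. The maps $\frac1mg_p$, together with $f|_{Y_\bR}$, form a morphism in $\J_A^{(S)}$, where $S$ is the set of primes dividing $m$. Its image under $\Psi$ agrees with $f$ on $Y_\bR\oplus C$, hence everywhere.

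\textit{(Essentially surjective)} Write an adelic block as $V\oplus H$, with $C\subseteq H$ as in Lemma \ref{lem:typeA}(c). Then $V\in\proj(A_\bR)$, as $A_\bR$ is semisimple. The profinite group $C$ is the product of its pro-$p$ parts $C_p$, and these are $\fA_p$-modules. Since $pC$ is open in $C$, the group $C_p/pC_p=C/pC$ is finite. By Nakayama's lemma for pro-$p$ groups, $C_p$ is a finitely generated $\bZ_p$-module with its $p$-adic topology. It is torsion-free, hence projective over $\fA_p$. Now $\Psi(V,(C_p)_p)\cong V\oplus H$.

Finally, all conflations split in both categories, so the equivalence respects the exact structures.
\end{proof}

\section{Acyclic complexes}

\subsection{Recollections}\label{subsec:recollections}

For an additive category $\EE$, let $\Kbinf(\EE)$ be the dg nerve of the dg category of bounded complexes in $\EE$. It is a stable $\infty$-category, with homotopy category the usual $\Kb(\EE)$, and degreewise split short exact sequences of complexes are cofiber sequences in it \cite[\S1.3.2]{Lurie}. Additive functors are applied to complexes degreewise and induce exact functors.

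If $\EE$ is exact, a complex is \emph{acyclic} if it is spliced together from conflations. The complexes homotopy equivalent to acyclic ones form a stable full subcategory $\Acinf(\EE)$, see \cite[\S10]{Buehler}. By definition,
\[
\Dbinf(\EE)\coloneqq\Kbinf(\EE)/\Acinf(\EE)\qquad\text{and}\qquad\bK(\EE)\coloneqq\bK(\Dbinf(\EE)).
\]
We write $\bK(A)$ for $\bK(\smod(A))$. If all conflations in $\EE$ split, then acyclic complexes are contractible and $\Dbinf(\EE)=\Kbinf(\EE)$. This applies to $\smod(A)$ and to $\LCA_{A,ab}$.

We use two more standard facts. First, if $E$ is acyclic and $I$ is a bounded complex of injectives, then $\Hom_{\Kb}(E,I)=0$. This is clear if $I$ has a single non-zero term, and follows in general by induction on the length of $I$. Second, as $A$ is semisimple, every complex in $\Mod(A)$ is homotopy equivalent to its cohomology, equipped with the zero differential.

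\subsection{The ad\`ele complex}

Place the complex $\mathbf{a}=[\bQ\to\bA_\bQ\to\bA_\bQ/\bQ]$ in degrees $-1,0,1$. The tensor product of complexes defines a dg functor, and hence an exact functor
\[
\Phi\colon\Kbinf(\smod(A))\longrightarrow\Kbinf(\LCA_A),\qquad P\longmapsto P\otimes_\bQ\mathbf{a}.
\]
Replacing $P$ by its cohomology shows that $\Phi(P)$ is homotopy equivalent to a finite sum of shifted ad\`ele sequences \eqref{eq:adele}. So $\Phi$ takes values in $\Acinf(\LCA_A)$. The terms of $\mathbf{a}$ are discrete, adelic and compact respectively, which gives natural isomorphisms
\begin{equation}\label{eq:pieces}
\Phi(P)_{dis}\cong P[1]\qquad\text{and}\qquad\Phi(P)_{ab}\cong P\otimes_A\bA.
\end{equation}

\begin{theorem}\label{thm:acyclic}
The functor $\Phi\colon\Kbinf(\smod(A))\to\Acinf(\LCA_A)$ is an equivalence.
\end{theorem}

\begin{proof}
An exact functor of stable $\infty$-categories is an equivalence if it is one on homotopy categories, so we work with the latter. Let $E$ be a bounded acyclic complex in $\LCA_A$.

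\textit{(Step 1) The functor $(-)_{dis}$ is fully faithful on acyclic complexes.} Let $N$ be any bounded complex. The sequence $N_{qab}\to N\to N_{dis}$ is degreewise split, so it extends to a triangle in $\Kb(\LCA_A)$. By Proposition \ref{prop:injective}, $N_{qab}$ is a bounded complex of injectives, so there are no non-zero morphisms from $E$ to any of its shifts. This gives the first isomorphism in
\[
\Hom_{\Kb}(E,N)\overset{\sim}{\longrightarrow}\Hom_{\Kb}(E,N_{dis})\overset{\sim}{\longleftarrow}\Hom_{\Kb}(E_{dis},N_{dis}).
\]
The second holds because chain maps and homotopies from $E$ to a complex of discrete modules factor uniquely through $E_{dis}$. The resulting bijection is $f\mapsto f_{dis}$.

\textit{(Step 2) The cohomology of $E_{dis}$ is finite-dimensional.} As in \cite{HS,BHR}, we test this by mapping to a real vector space. Put $M^*=\Hom_{\LCA_\bQ}(M,\bR)$. By Proposition \ref{prop:injective} for the algebra $\bQ$, this is an exact functor to real vector spaces. In the short exact sequence of complexes
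\[
0\longrightarrow(E_{dis})^*\longrightarrow E^*\longrightarrow(E_{qab})^*\longrightarrow0,
\]
the middle complex therefore has no cohomology. The right one has finite-dimensional terms, because $(V\oplus H)^*=V^*$ in the notation of \eqref{eq:VHD}. Hence
\[
H^{-i}\bigl((E_{dis})^*\bigr)=\Hom_\bQ\bigl(H^i(E_{dis}),\bR\bigr)
\]
is finite-dimensional over $\bR$ for every $i$. So $H^i(E_{dis})$ is finite-dimensional over $\bQ$.

\textit{(Step 3) Conclusion.} By \eqref{eq:pieces}, the composite $(-)_{dis}\circ\Phi$ is a shift of the inclusion $\Kb(\smod(A))\subseteq\Kb(\Mod(A))$. It is thus fully faithful, and by Step 1 so is $\Phi$. By Step 2, there is a bounded complex $P$ in $\smod(A)$ with $E_{dis}\simeq P[1]\cong\Phi(P)_{dis}$. By Step 1 again, $E\simeq\Phi(P)$.
\end{proof}

\begin{remark}
The theorem has a concrete consequence, which we shall not need: \emph{every conflation in $\LCA_A$ is the direct sum of a split conflation and an ad\`ele sequence.} Indeed, regard the conflation as a complex $E$ in degrees $-1,0,1$. The left adjoint $(-)_{dis}$ preserves cokernels, so $E_{dis}$ has cohomology only in degree $-1$. Hence $E\simeq\Phi(P)$ for a single module $P$. By Lemma \ref{lem:filtration}, the complex $\Phi(P)$ admits no non-zero homotopies to itself. So a composite $\Phi(P)\to E\to\Phi(P)$ which is homotopic to the identity is equal to it, and $\Phi(P)$ is a summand of $E$ with contractible complement.
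\end{remark}

\section{\texorpdfstring{$K$}{K}-theory computations}

A weakly localizing invariant $\bK$ satisfies \emph{additivity}: for a cofiber sequence $F'\to F\to F''$ of exact functors, $\bK(F)\simeq\bK(F')+\bK(F'')$. We recall the reason. For a stable $\infty$-category $\CC$, the functors $X\mapsto(X\xrightarrow{\id}X)$ and ``cofiber'' form an exact sequence $\CC\to\Fun(\Delta^1,\CC)\to\CC$, which is split by $Z\mapsto(0\to Z)$. Hence $\bK(\Fun(\Delta^1,\CC))\simeq\bK(\CC)\oplus\bK(\CC)$, and the maps $\bK(\text{target})$ and $\bK(\text{source})+\bK(\text{cofiber})$ agree on both summands.

\begin{proposition}\label{prop:middle}
The inclusion $\iota\colon\LCA_{A,ab}\to\LCA_A$ and the functor $(-)_{ab}$ induce mutually inverse equivalences between $\bK(\LCA_{A,ab})$ and $\bK(\Kbinf(\LCA_A))$.
\end{proposition}

\begin{proof}
We have $(-)_{ab}\circ\iota\cong\id$. For the other composite, note that the sequences \eqref{eq:split} are natural and degreewise split on complexes. They are therefore cofiber sequences of exact endofunctors of $\Kbinf(\LCA_A)$, and additivity gives
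\[
\id\simeq\bK\bigl((-)_{com}\bigr)+\bK\bigl(\iota\circ(-)_{ab}\bigr)+\bK\bigl((-)_{dis}\bigr)
\]
on $\bK(\Kbinf(\LCA_A))$. The first summand factors through $\bK(\Kbinf(\LCA_{A,com}))$, and the last through $\bK(\Kbinf(\LCA_{A,dis}))$. Both of these objects vanish by the Eilenberg swindle. Namely, take $T(M)=\prod_{\mathbb{N}}M$ on compact modules and $T(M)=\bigoplus_{\mathbb{N}}M$ on discrete ones. Then $T\cong\id\oplus T$, so $\bK(T)\simeq\id+\bK(T)$ and $\id\simeq0$.
\end{proof}

\begin{theorem}\label{thm:fiber}
For every weakly localizing invariant $\bK$, there is a fiber sequence
\[
\bK(A)\xrightarrow{\ -\otimes_A\bA\ }\bK(\LCA_{A,ab})\xrightarrow{\ \iota\ }\bK(\LCA_A),
\]
natural in $\bK$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:acyclic} and the definition of $\Dbinf$, the sequence
\[
\Kbinf(\smod(A))\overset{\Phi}{\longrightarrow}\Kbinf(\LCA_A)\longrightarrow\Dbinf(\LCA_A)
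\]
is exact. Apply $\bK$, and use Proposition \ref{prop:middle} to replace the middle term by $\bK(\LCA_{A,ab})$. The second map is then induced by $\iota$. The first is induced by $(-)_{ab}\circ\Phi$, which is $-\otimes_A\bA$ by \eqref{eq:pieces}. None of these functors depends on $\bK$, which gives naturality.
\end{proof}

Together with Lemma \ref{lem:typeA}, Theorem \ref{thm:injproj} and Proposition \ref{prop:J}, this proves Theorem \ref{thm:main}.

\end{document}
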